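\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Global regularity and blow-up for Dirac Hartree-type equations]{Global regularity and blow-up for Dirac Hartree-type equations with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three dimensional Dirac equation with a cubic Hartree-type nonlinearity whose potential has singularities of strength $|x|^{-\gamma}$. The equation is charge critical at $\gamma=1$. We prove that the threshold for global regularity is $\gamma=\frac12$ instead. If $\gamma\le\frac12$, all solutions are global, without any assumption on size or symmetry. For each $\gamma>\frac12$ we construct a real even potential for which smooth compactly supported data of arbitrarily small charge blow up in finite time, at an almost optimal rate. The global result rests on localized Strichartz estimates on short time intervals. The singular solutions consist of wave packets of positive and negative energy which confine and accelerate each other.
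\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{main}
\begin{split}
(-i\partial_t+\alpha\cdot D+m\beta)\psi&=(V*\la\psi,\Gamma\psi\ra_{\C^4})\Gamma\psi,\\
\psi(0,\cdot)&=\psi_0\in H^s(\R^3),
\end{split}
\end{equation}
for a spinor $\psi:\R^{1+3}\to\C^4$. Here $D=-i\nabla$, $m\ge0$, $\Gamma$ is a constant Hermitian matrix, and in terms of the Pauli matrices $\sigma_j$
\[
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix}.
\]
The choice $\Gamma=I$ comes from the Maxwell--Dirac system with zero magnetic field \cite{CG}, and $\Gamma=\beta$ from the Dirac--Klein--Gordon system \cite{Y}. We measure the singularity of the potential as follows.

\begin{dfn}
Let $0<\gamma<3$. A real function $V$ belongs to $\mathcal V_\gamma$ if $P_1V\in L^\infty$ and
\[
\|P_\mu V\|_{L^1}\ls\mu^{\gamma-3}\qquad\text{for dyadic }\mu\ge2.
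\]
\end{dfn}

These classes increase with $\gamma$ and are translation invariant. The class $\mathcal V_\gamma$ contains $|x|^{-\gamma}$ and every compactly supported real $W$ with $|\nabla^kW(x)|\ls|x|^{-\gamma-k}$ for all $k$. The Coulomb and Yukawa potentials lie in $\mathcal V_1$.

Solutions conserve the charge $\|\psi(t)\|_{L^2}$. For $m=0$ and $V=|x|^{-\gamma}$ the scale invariant space is $\dot H^{(\gamma-1)/2}$, so the equation is charge subcritical for $\gamma<1$. If $V$ is even, the energy is conserved too, but it has no sign. Our aim is to find out for which $\gamma$ all smooth solutions are global.

Most earlier work deals with small data. For the Yukawa potential, Herr and Tesfahun \cite{HT} proved scattering in $H^s$, $s>\frac12$. When $\Gamma=\beta$, Yang \cite{Y} and Tesfahun \cite{Te} used the null structure to reach every $s>0$. For large data, global solutions are known in two dimensions, where the physical potentials are logarithmic \cite{CG,GS}; see \cite{CM} for compact manifolds. In three dimensions there are weak solutions \cite{DF} and conditional results \cite{CHL}. Large global solutions of the cubic Dirac equation near the nonrelativistic limit were constructed in \cite{CHN}.

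The usual guide is the semi-relativistic equation
\begin{equation}\label{boson}
i\partial_tu=\sqrt{m^2-\Delta}\,u-(V*|u|^2)u .
\end{equation}
It is globally well-posed in $H^{1/2}$ for $V=|x|^{-\gamma}$ with $\gamma<1$, and for $\gamma=1$ if the charge is small \cite{CO,L}. For $\gamma=1$ and large charge it blows up \cite{FL}. The global results use the positivity of the kinetic energy. The charge cannot simply replace it, since for $\gamma=1$ the iteration method already fails below $H^{1/4}$ \cite{HL}. We show that for the Dirac equation this picture is wrong.

\begin{thm}[Global well-posedness]\label{thm:global}
Let $m\ge0$, let $\Gamma$ be Hermitian, and let $V\in\mathcal V_\gamma$ with $0<\gamma<1$. Then \eqref{main} is locally well-posed in $H^s$ for $s>\frac{1+\gamma}4$.
\begin{enumerate}
\item If $\gamma\le\frac12$, every solution is global. For $s<1$, the norm $\|\psi(t)\|_{H^s}$ is $O(\la t\ra^{s\frac{2-\gamma}{1-2\gamma}})$ if $\gamma<\frac12$, and grows at most exponentially if $\gamma=\frac12$.
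\item If $\gamma>\frac12$ and the maximal time of existence $T$ is finite, then $\|\psi(t)\|_{H^s}\gtrsim(T-t)^{-s\frac{2-\gamma}{2\gamma-1}}$ for $t$ near $T$.
\end{enumerate}
\end{thm}

Uniqueness is understood among solutions whose nonlinearity lies in $L^1_{loc}H^s$. Our main result is that the exponent $\frac12$ is sharp.

\begin{thm}[Blow-up]\label{thm:blow}
Let $\Gamma=I$, $\frac12<\gamma<1$ and $\frac{1+\gamma}3<\nu<\gamma$. There is an even, compactly supported $V\in\mathcal V_\gamma$, smooth except at two points, with the following property. For all $m\ge0$ and $Q>0$ there is $\psi_0\in C_c^\infty(\R^3;\C^4)$ with $\|\psi_0\|_{L^2}=Q$ whose solution blows up at a finite time $T$. For every $s>0$,
\[
\|\psi(t)\|_{H^s}\sim(T-t)^{-s\frac{2+\gamma-2\nu}{3\nu-1-\gamma}}\qquad\text{as }t\uparrow T,
\]
and $|\psi(t)|^2$ converges weakly to a sum of two point masses.
\end{thm}

Thus a charge subcritical Hamiltonian Dirac equation can blow up with arbitrarily small charge. Letting $\nu\uparrow\gamma$ shows that the rate in Theorem \ref{thm:global}(2) cannot be improved by a power. The singularity of the potential can be placed at the origin if the two chiralities are coupled. Let $\gamma^5=\big(\begin{smallmatrix}0&I_2\\I_2&0\end{smallmatrix}\big)$, $\Gamma_\pm=\frac12(1\pm\gamma^5)$ and $\check W(x)=W(-x)$.

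\begin{thm}\label{thm:chiral}
Let $\gamma,\nu$ be as in Theorem \ref{thm:blow}. There is a real compactly supported $W$ with $|\nabla^kW(x)|\ls|x|^{-\gamma-k}$ for all $k$ such that the conclusion of that theorem, with one point mass, holds for the Hamiltonian equation
\begin{equation}\label{chiral}
i\partial_t\psi=\alpha\cdot D\psi+(W*|\Gamma_-\psi|^2)\Gamma_+\psi+(\check W*|\Gamma_+\psi|^2)\Gamma_-\psi .
\end{equation}
\end{thm}

This $W$ obeys the same symbol bounds as the Yukawa potential, so it belongs to the class considered in \cite{Y}.

Let us explain the number $\frac12$. A wave packet of frequency $\mu$ and width $d$ spreads in time $\mu d^2$. A potential of size $d^{-\gamma}$ can hold it together only if $d^{\gamma-2}\ls\mu$. A force which acts for a long time is therefore at most $d^{-1-\gamma}\ls\mu^{\frac{1+\gamma}{2-\gamma}}$, and the equation $\dot\mu=\mu^{\frac{1+\gamma}{2-\gamma}}$ blows up exactly when $\gamma>\frac12$. To prove Theorem \ref{thm:global} we turn this into an estimate. We use the localized Strichartz estimates of \cite{KT}, as in \cite{HL,Y}, but on short intervals as in \cite{KTz}, and with an almost conserved norm as in \cite{CKSTT}. The scheme resembles Pfaffelmoser's bound on the velocity support for the Vlasov--Poisson system \cite{P}.

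For \eqref{boson} the energy forbids this growth. For the Dirac equation, packets of positive and negative energy can travel together and both gain frequency, like Bondi's pair of positive and negative masses \cite{B}. We arrange three such packets on a line, so that they confine each other while their distances shrink to zero. Their profiles are Gaussian expansions of Born--Oppenheimer type \cite{H}, and the exact solution is obtained backward from the singular time as in \cite{M,BW}. The potential is designed to support this motion, in the spirit of \cite{Ta}.

\begin{rmk}
We do not settle the large data problem for the Coulomb or Yukawa potential itself. Theorems \ref{thm:blow} and \ref{thm:chiral} show that it cannot be settled by conservation laws and bounds on the potential alone, even for small charge. We also do not claim that Theorem \ref{thm:global} is sharp for $\Gamma=\beta$, where the null structure weakens the interaction of parallel waves.
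\end{rmk}

\subsection{Notation}
$P_\lambda$, $\lambda=1,2,4,\dots$, are the Littlewood--Paley projections, with $P_1$ the projection to $|\xi|\ls1$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2$; inner products are antilinear in the first argument. We set $x=(x_\perp,x_3)$, $H_0=\alpha\cdot D+m\beta$, $S(t)=e^{-it\alpha\cdot D}$ and $\Sigma_j=\operatorname{diag}(\sigma_j,\sigma_j)$.

\section{Linear and Bilinear Estimates}
In this section and the next, $V\in\mathcal V_\gamma$ with $0<\gamma<1$. We fix
\[
\tfrac{1+\gamma}4<s<1,\qquad \tfrac{1+\gamma}2<\eta<\min(1,2s).
\]
Let $I=[t_0,t_0+h]$ with $0<h\le1$, let $K\ge1$, and put
\[
\|f\|_K=\|\la D/K\ra^sf\|,\qquad M=(K/h)^{1/2},\qquad \phi[u,v]=V*\la u,\Gamma v\ra_{\C^4}.
\]
The constants below do not depend on $h$ or $K$.

\subsection{Free solutions}
\begin{lem}[Localized Strichartz estimate]\label{lem:str}
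Let $P_C$ be a smooth Fourier projection to a cube $C$ of side $\mu$, where $1\le\mu\ls\lambda$. Then
\[
\|P_CP_\lambda S(t)f\|_{L^2_IL^\infty_x}^2\ls h\mu^3\la h\mu^2/\lambda\ra^{-\eta}\|f\|^2 .
\]
\end{lem}
\begin{proof}
For $\lambda=1$ this is Bernstein's inequality. Otherwise we may replace $S(t)$ by $e^{\pm it|D|}$. The kernel of $P_C^2P_\lambda^2e^{\pm it|D|}$ is $O(\mu^3\la t\mu^2/\lambda\ra^{-1})$; see \cite{KT} or the proof of \cite[Lemma 3.2]{Y}. The $TT^*$ argument and Young's inequality in time finish the proof.
\end{proof}

\begin{lem}\label{lem:bil}
For $u=S(t)f$, $v=S(t)g$ and $k=0,1$,
\[
\|\nabla^k\phi[u,v]\|_{L^1_IL^\infty_x}\ls hM^{\gamma+k}\|f\|_K\|g\|_K .
\]
\end{lem}
\begin{proof}
The part $P_1V$ contributes $O(h\|f\|\|g\|)$. Let $\mu\ge2$. Put $a_\lambda=\sum_{\lambda'}\min(\frac{\lambda'}\lambda,\frac\lambda{\lambda'})\|P_{\lambda'}f\|$, and define $b_\lambda$ from $g$ in the same way. We claim that
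\begin{equation}\label{dyadic}
\|P_\mu\phi[u,v]\|_{L^1_IL^\infty_x}\ls h\mu^\gamma\sum_{\lambda\gtrsim\mu}\la h\mu^2/\lambda\ra^{-\eta}a_\lambda b_\lambda .
\end{equation}
Convolution with $P_\mu V$ gives a factor $\mu^{\gamma-3}$. If both inputs have frequency $\sim\lambda\gtrsim\mu$, we divide them into cubes of side $\mu$. Only neighboring cubes interact, so Lemma \ref{lem:str} and the Cauchy--Schwarz inequality give \eqref{dyadic}. If the input frequencies are $\sim\mu$ and $\lambda'\ll\mu$, Lemma \ref{lem:str} gives the factor
\[
h(\mu\lambda')^{3/2}\la h\mu\ra^{-\eta/2}\la h\lambda'\ra^{-\eta/2}\ls h\mu^3\la h\mu\ra^{-\eta}\,\lambda'/\mu,
\]
which is also acceptable.

Since $s<1$, we have $\sum_\lambda\la\lambda/K\ra^{2s}a_\lambda^2\ls\|f\|_K^2$. Since $\eta\le2s$, we have
\[
\la h\mu^2/\lambda\ra^{-\eta}\la\lambda/K\ra^{-2s}\ls\la h\mu^2/K\ra^{-\eta}.
\]
Hence \eqref{dyadic} is $\ls h\mu^\gamma\la\mu/M\ra^{-2\eta}\|f\|_K\|g\|_K$. We multiply by $\mu^k$ and sum, using $2\eta>1+\gamma$.
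\end{proof}

\subsection{Transference Principle}
Define
\[
\|u\|_X=\|u(t_0)\|_K+\int_I\|(-i\partial_t+\alpha\cdot D)u\|_K\,dt .
\]
Away from the origin, the kernel of $\la D\ra^s$ is $O(|x|^{-3-s})$ and decays exponentially. As $s<1$, Young's inequality and scaling give
\begin{equation}\label{comm}
\|[\la D/K\ra^s,\phi]f\|\ls K^{-1}\|\nabla\phi\|_{L^\infty}\|f\| .
\end{equation}

\begin{cor}\label{cor:tri}
For $k=0,1$ we have $\|\nabla^k\phi[u,v]\|_{L^1_IL^\infty_x}\ls hM^{\gamma+k}\|u\|_X\|v\|_X$. If $M\le K$, then
\[
\int_I\|\phi[u,v]\Gamma w\|_K\,dt\ls hM^\gamma\|u\|_X\|v\|_X\|w\|_X .
\]
\end{cor}
\begin{proof}
By Duhamel's formula, $u$ and $v$ are superpositions of free solutions cut off in time. The first bound follows from Lemma \ref{lem:bil} and Minkowski's inequality. The second follows from the first and \eqref{comm}.
\end{proof}

\section{Proof of Global Well-posedness}
Let $Q=\|\psi_0\|>0$. Constants may now depend on $Q$. For a small $\epsilon>0$ choose $h$ so that $hM^\gamma=\epsilon$, that is,
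\[
M=(K/\epsilon)^{\frac1{2-\gamma}},\qquad h=\epsilon M^{-\gamma}.
\]
If $K\ge K_0$ with $K_0$ large, then $M\le K$ and $(1+m)h\le\epsilon$. We treat $m\beta\psi$ as a source term. By Corollary \ref{cor:tri}, if $\epsilon$ is small and $\|\psi(t_0)\|_K\le3Q$, the Duhamel map is a contraction on $\{\|\psi\|_X\le6Q\}$. Since $\|\psi_0\|_K\to Q$ as $K\to\infty$, this proves local well-posedness. The potential $\phi\Gamma$, with $\phi=\phi[\psi,\psi]$, is Hermitian and lies in $L^1_IL^\infty_x$. So the charge is conserved.

For the same reason, only the commutator contributes to the growth of $\|\psi\|_K$. By \eqref{comm} and Corollary \ref{cor:tri}, for $t\in I$,
\begin{equation}\label{step}
\|\psi(t)\|_K-\|\psi(t_0)\|_K\ls K^{-1}hM^{1+\gamma}\sim hK^{\varkappa},\qquad \varkappa=\frac{2\gamma-1}{2-\gamma}.
\end{equation}
Note that $hK^\varkappa\sim M/K\to0$ as $K\to\infty$. We enlarge $K_0$ and iterate \eqref{step}. This shows that if $K\ge K_0$ and $\|\psi(t_0)\|_K\le2Q$, then the solution exists on $[t_0,t_0+cK^{-\varkappa}]$, and there $\|\psi(t)\|_K\le3Q$.

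For $A\ge1$ we have
\begin{equation}\label{rescale}
\|f\|_{AK}^2\le\|f\|^2+A^{-2s}\|f\|_K^2 .
\end{equation}
Fix $A$ with $A^{2s}=3$. Then $\|\psi\|_K\le3Q$ implies $\|\psi\|_{AK}\le2Q$, and we can restart with $AK$ in place of $K$. After $n$ restarts the solution exists for a time $c\sum_{j\le n}(A^jK)^{-\varkappa}$ and obeys $\|\psi\|_{H^s}\le3Q(A^nK)^s$. If $\gamma\le\frac12$, then $\varkappa\le0$ and the sum diverges. The same argument applies backward in time, and (1) follows with the stated bounds.

If $\gamma>\frac12$ and $T<\infty$, take $K=K_0+(\|\psi(t)\|_{H^s}/Q)^{1/s}$. By \eqref{rescale}, $\|\psi(t)\|_K\le2Q$. Hence $T-t\ge cK^{-\varkappa}$, which gives (2).

It remains to treat $s\ge1$. Let $\rho=\la\psi,\Gamma\psi\ra_{\C^4}$ and $\phi_>=(1-P_1)\phi$. All derivatives of $P_1\phi$ are $O(Q^2)$. Since $\gamma<1$, Bernstein's inequality gives
\[
\|\phi_>\|_{L^\infty}\ls\|\rho\|_{L^{3/2}},\qquad \|\la D\ra^s\phi_>\|_{L^6}\ls\|\la D\ra^s\rho\|_{L^{6/5}}.
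\]
The fractional Leibniz rule then yields $\|\phi\Gamma\psi\|_{H^s}\ls\|\psi\|_{H^{1/2}}^2\|\psi\|_{H^s}$ and the corresponding Lipschitz bound. So the problem is locally well-posed in $H^s$, and this regularity persists as long as the $H^{3/4}$ norm is finite. The lower bound in (2) follows by interpolation with the charge. This proves Theorem \ref{thm:global}.\qed

\section{Blow-up}
Fix $\gamma,\nu$ as in Theorem \ref{thm:blow} and set
\[
r=2+\gamma,\qquad q=2+\gamma-2\nu>1,\qquad \theta=3\nu-1-\gamma>0 .
\]

\subsection{A two-particle system}
We first construct singular solutions of
\begin{equation}\label{sys}
i\partial_t\psi^1=(H_0+W*|\psi^2|^2)\psi^1,\qquad i\partial_t\psi^2=(H_0+\check W*|\psi^1|^2)\psi^2 .
\end{equation}
We abbreviate this as $i\partial_t\psi=(H_0+\Phi[\psi])\psi$ with $\psi=(\psi^1,\psi^2)$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The potential is
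\begin{equation}\label{W}
W(x)=\chi(|x|)\,\chi\Big(\frac{|x_\perp|}{|x_3|}\Big)\Big(c_\pm\frac{|x_\perp|^2}{|x_3|^{r}}+\frac{b_\pm}{|x_3|^{\nu}}\Big),\qquad\pm=\sgn x_3,
\end{equation}
with real constants $b_\pm,c_\pm$ chosen below. It satisfies $|\nabla^kW|\ls|x|^{-\gamma-k}$. In particular $W,\nabla W,\nabla^2W\in L^1$ and $\nabla W\in L^{3/2}$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|W*(fg)\|_{L^\infty}\ls\|f\|_{H^1}\|g\|,\qquad\|\nabla W*(fg)\|_{L^\infty}\ls\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
So \eqref{sys} is locally well-posed in $H^k$, $k\ge1$, and smooth solutions continue while their $H^1$ norm is bounded. Supports expand with speed at most one.

We call a spinor \emph{symmetric} if it is an eigenfunction of $x_1D_2-x_2D_1+\frac12\Sigma_3$ with eigenvalue $\frac12$. The flow preserves this class. The pointwise inner product of two symmetric spinors is radial in $x_\perp$.

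\subsection{Wave packets}
The field $\psi^1$ will consist of packets $1$ and $3$, and $\psi^2$ of packet $2$. Accordingly we put
\[
(b_{12},c_{12})=(b_{21},c_{21})=(b_+,c_+),\qquad(b_{32},c_{32})=(b_{23},c_{23})=(b_-,c_-).
\]
Sums over $l$ below run over the partners of $j$, that is, over $|l-j|=1$. In rescaled units, packet $j$ has position $\zeta_j$, momentum $p_j$, charge $n_j$ and transverse variance $v_j$. It moves in the potential $k_j(\zeta)|X|^2+f_j(\zeta)$, $X\in\R^2$, where
\[
k_j(\zeta)=\sum_l\frac{n_lc_{jl}}{|\zeta-\zeta_l|^{r}},\qquad
f_j(\zeta)=\sum_ln_l\Big(\frac{c_{jl}v_l}{|\zeta-\zeta_l|^{r}}+\frac{b_{jl}}{|\zeta-\zeta_l|^{\nu}}\Big),\qquad v_j=(2p_jk_j(\zeta_j))^{-\frac12}.
\]
If $pk_j(\zeta)>0$, the oscillator $h_j(\zeta,p)=-\frac1{2p}\Delta_X+k_j(\zeta)|X|^2+f_j(\zeta)$ has a Gaussian eigenfunction with eigenvalue
\[
E_j(\zeta,p)=\sgn(p)\sqrt{2k_j(\zeta)/p}+f_j(\zeta).
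\]
The next lemma provides a self-similar motion along which each packet stays localized. It is proved in the Appendix.

\begin{lem}\label{lem:par}
There are $\zeta_1>\zeta_2>\zeta_3>0$, $p_1,p_2>0>p_3$, $n_j>0$ and $b_\pm,c_\pm\in\R$ such that $p_jk_j(\zeta_j)>0$ and, at $(\zeta_j,p_j)$,
\begin{gather}
\partial_pE_j=-\zeta_j,\qquad\partial_\zeta E_j=-qp_j,\label{equil}\\
\partial_\zeta^2E_j\,\partial_p^2E_j>\big(\partial_\zeta\partial_pE_j+\tfrac{1+q}2\big)^2.\label{ell}
\end{gather}
\end{lem}

This fixes $W$. Let $\mathbf e=2^{-1/2}(1,0,1,0)^T$, so that $\alpha_3\mathbf e=\Sigma_3\mathbf e=\gamma^5\mathbf e=\mathbf e$. Put
\[
g_j=(\pi v_j)^{-\frac12}e^{-|X|^2/2v_j}\,\mathbf e,\qquad g_j^*=(|X|^2-v_j)g_j,\qquad L_j=(h_j-E_j)(\zeta_j,p_j),\qquad e_j=\frac1{p_jv_j}.
\]
Then $L_jg_j=0$ and $L_jg_j^*=2e_jg_j^*$. Among symmetric spinors with $\alpha_3U=U$, the kernel of $L_j$ is spanned by $g_j$.

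Let $\mathcal Q_j$ be the Weyl quantization on $L^2(\R_Z)$ of
\[
\tfrac12\partial_\zeta^2E_j\,Z^2+\big(\partial_\zeta\partial_pE_j+\tfrac{1+q}2\big)Z\xi+\tfrac12\partial_p^2E_j\,\xi^2 .
\]
This form is definite by \eqref{ell}. So $\mathcal Q_j$ has a centered, possibly complex, Gaussian eigenfunction $G_j$ with a real eigenvalue $\omega_j'$. We normalize $\|G_j\|^2=n_j$. For each $N$, $\mathcal Q_j$ preserves the space of polynomials of degree at most $N$ times $G_j$.

We now introduce the scales. Fix $m\ge0$ and $\kappa>0$. The singular time is $t=0$, and we define $\tau$ and $d=e^{-\tau}$ by $-t=\kappa^{-2}\theta^{-1}d^\theta$. Put
\[
\mu=\kappa^{-1}d^{-q},\qquad\Omega=\kappa d^{-\nu},\qquad a=(\mu\Omega)^{-\frac12},\qquad\ve=(\mu d)^{-\frac12},\qquad\delta=(\mu a)^{-1}.
\]
These are the frequency, the transverse energy, the transverse width, and two small parameters. One checks that
\begin{equation}\label{scales}
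\partial_t\tau=\Omega\ve^2,\qquad \frac ad=d^{\frac{\gamma-\nu}2},\qquad\ve^2=\kappa d^{q-1},\qquad\frac{\delta^2}{\ve^3}=\kappa^{\frac12}d^{\frac{1-\gamma}2},\qquad\frac a{\ve^3}=\kappa^{-\frac32}d^{\frac{5\nu-1-2\gamma}2}.
\end{equation}
All four exponents of $d$ are positive. We always take $t$ close to $0$. The symbol $O(d^\infty)$ means $O(d^N)$ for every $N$, and constants may depend on $m$ and $\kappa$.

For packet $j$ we use the variables
\[
X=\frac{x_\perp}a,\qquad Z=\frac{x_3-t-\zeta_jd}{\ve d}.
\]
Given a real function $\omega_j(\tau)$, let $\partial_t\Theta_j=\Omega(\omega_j+p_j\zeta_j)$. For spinors with $\alpha_3U=U$ and $\alpha_3Y=-Y$ define
\[
\mathcal P_j(U,Y)=\Big(\frac\kappa{a^2\ve d}\Big)^{\frac12}e^{ip_jZ/\ve-i\Theta_j}\,(U+\delta Y)(\tau,X,Z).
\]
A direct computation gives, for any scalar function $\Phi_j(\tau,X,Z)$,
\begin{equation}\label{conj}
(i\partial_t-H_0-\Omega\Phi_j)\mathcal P_j(U,Y)=\Omega\,\mathcal P_j(R_1,\delta^{-2}R_2),
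\end{equation}
where
\begin{align*}
R_1&=(\mathcal T_j-\Phi_j)U-\mathcal BY,\\
R_2&=2(p_j+\ve D_Z)Y-\mathcal BU+\delta(\mathcal T_j-\Phi_j)(\delta Y),\\
\mathcal T_j&=\omega_j-\ve(qp_jZ+\zeta_jD_Z)+i\ve^2(\partial_\tau+\Lambda),\\
\Lambda&=\tfrac{q+\nu}2(X\cdot\nabla_X+1)+\tfrac{1+q}2(Z\partial_Z+\tfrac12),\\
\mathcal B&=\alpha_1D_{X_1}+\alpha_2D_{X_2}+ma\beta .
\end{align*}
The operator $\mathcal B$ anticommutes with $\alpha_3$, and $\mathcal B^2=-\Delta_X+m^2a^2$.

Suppose that all packets are symmetric, and ignore the cutoffs in \eqref{W} for the moment. Then the potential acting on packet $j$ is $\Omega\Phi_j$, with
\begin{equation}\label{field}
\begin{gathered}
\Phi_j=\mathsf k_j(Z)|X|^2+\mathsf f_j(Z),\qquad
\mathsf k_j=\sum_l\int\frac{c_{jl}}{|y_{jl}|^r}\varrho_l\,dX'dZ',\\
\mathsf f_j=\sum_l\int\Big(\frac{c_{jl}|X'|^2}{|y_{jl}|^r}+\frac{b_{jl}}{|y_{jl}|^\nu}\Big)\varrho_l\,dX'dZ' .
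\end{gathered}
\end{equation}
Here $\varrho_l=|U_l|^2+\delta^2|Y_l|^2$ and $y_{jl}=\zeta_j-\zeta_l+\ve(Z-Z')$. We interpret \eqref{field} by Taylor expansion in $\ve$, so its coefficients are polynomials built from moments of the $\varrho_l$.

\subsection{An approximate solution}
\begin{pro}\label{pro:app}
There are symmetric packets $\psi_1,\psi_2,\psi_3$, supported in $|x|\le1$, such that $\Psi=(\psi_1+\psi_3,\psi_2)$ and $H=H_0+\Phi[\Psi]$ satisfy
\[
(i\partial_t-H)\psi_j=O(d^\infty),\qquad \psi_j=\mathcal P_j(g_jA_j+\ve B_j,Y_j)+O(d^\infty)
\]
in every $H^k$. The functions $A_j(\tau,Z)$, $B_j$, $Y_j$ and their $\tau$-derivatives are bounded in the Schwartz class, and $A_j\to G_j$ there. Moreover $\|\psi_j\|^2=\kappa n_j+O(d^\infty)$ and $\omega_j=E_j(\zeta_j,p_j)+O(\ve)$.
\end{pro}

Here and below each packet is regarded as a pair of spinors whose other entry is zero. Thus $\Psi=\sum_j\psi_j$.

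\begin{proof}
\emph{Step 1: The formal problem.} We solve $R_1=R_2=0$ and \eqref{field} in formal power series in $\ve$, with the rule $\partial_\tau\ve=-\frac{q-1}2\ve$. For packet $j$, the coefficients are symmetric spinors which are finite sums of terms
\begin{equation}\label{class}
\tau^ne^{-\sigma\tau}P(X,Z)\,e^{-|X|^2/2v_j}G_j(Z),\qquad n\in\mathbb N_0,\quad\sigma\ge0,
\end{equation}
with $P$ a $\C^4$-valued polynomial. By \eqref{scales}, both $\delta^2$ and $a$ are $\ve^3$ times a multiple of such an exponential. In Steps 1--3, $O(\ve^k)$ denotes $\ve^k$ times a series whose $n$-th coefficient depends only on the coefficients of the unknowns up to order $n$.

We make one modification. In \eqref{field} we write $|X'|^2=v_l+(|X'|^2-v_l)$, and then replace the moment $\int\varrho_l$ by the number $n_l$ wherever it occurs. This is justified in Step 3. We choose the real series
\[
\omega_j=e_j+v_j\big(\mathsf k_j(0)-k_j(\zeta_j)\big)+\mathsf f_j(0)+\ve^2\omega_j',
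\]
and look for $U_j=g_jA_j+\ve B_j$ with $B_j\perp g_j$ in $L^2_X$. Note that
\[
\int(|X|^2-v_l)\varrho_l=2\ve\Real\la g_l^*A_l,B_l\ra+O(\ve^2).
\]
The equation $R_2=0$ determines $Y_j$ recursively, and $Y_j=\frac12(p_j+\ve D_Z)^{-1}\mathcal BU_j+O(\ve^3)$. Then $R_1=0$ becomes
\begin{equation}\label{Ueq}
\begin{split}
i\ve^2(\partial_\tau+\Lambda)U_j={}&\big[h_j(\zeta_j+\ve Z,p_j+\ve D_Z)-E_j(\zeta_j,p_j)+\ve(qp_jZ+\zeta_jD_Z)-\ve^2\omega_j'\big]U_j\\
&+\big[(\ve\mathsf m_j+\ve^2\mathsf s_j)(|X|^2-v_j)+\ve^2(\mathsf m_j'|X|^2+\mathsf m_j'')Z\big]U_j+O(\ve^3).
\end{split}
\end{equation}
The scalars in the second line are linear combinations, with constant coefficients, of the following quantities: $\int Z\varrho_l$ for $\mathsf m_j$ and $\mathsf m_j'$; $\int Z^2\varrho_l$ for $\mathsf s_j$; and $\int Z\varrho_l$ and $\Real\la g_l^*A_l,B_l\ra$ for $\mathsf m_j''$.

\emph{Step 2: Projection.} The term of order zero in the first bracket is $L_j$. The term of order one is $\ve L_j^1$, where
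\[
L_j^1=(\partial_\zeta h_j+qp_j)Z+(\partial_ph_j+\zeta_j)D_Z .
\]
Both $|X|^2g_j$ and $\Delta g_j$ lie in the span of $g_j$ and $g_j^*$. By first order perturbation theory and \eqref{equil}, the $g_j$ component of $L_j^1(g_jA)$ vanishes. Hence
\[
L_j^1(g_jA)=g_j^*(\mathsf a_jZ+\mathsf b_jD_Z)A
\]
with real constants $\mathsf a_j,\mathsf b_j$. The part of \eqref{Ueq} orthogonal to $g_j$, divided by $\ve$, is therefore equivalent to
\begin{equation}\label{Beq}
B_j=-\frac1{2e_j}\,g_j^*\,(\mathsf a_jZ+\mathsf b_jD_Z+\mathsf m_j)A_j+O(\ve).
\end{equation}
We used that $L_j$ is invertible on those spinors \eqref{class} with $\alpha_3U=U$ which are orthogonal to $g_j$.

The $g_j$ component of \eqref{Ueq} starts at order $\ve^2$. We divide by $\ve^2$ and insert \eqref{Beq}. By second order perturbation theory, the terms free of moments give the Weyl quantization of the quadratic Taylor term of $E_j$. The operator $\Lambda$ adds the quantization of $\frac{1+q}2Z\xi$. Thus
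\begin{equation}\label{Aeq}
i\partial_\tau A_j=(\mathcal Q_j-\omega_j')A_j+(\mathsf u_j+\mathsf u_j'Z+\mathsf u_j''D_Z)A_j+O(\ve).
\end{equation}
Here $\mathsf u_j,\mathsf u_j',\mathsf u_j''$ are fixed polynomials in $\|A_l\|^2$, $\la A_l,ZA_l\ra$ and $\la A_l,D_ZA_l\ra$, $l=1,2,3$. They vanish when all the $A_l$ are even.

\emph{Step 3: Solution.} At order zero, \eqref{Aeq} is solved by $A_j=G_j$. For $n\ge1$, the vector $A^{(n)}$ of $n$-th coefficients must satisfy
\[
\big(\partial_\tau-n\tfrac{q-1}2-\mathcal L\big)A^{(n)}=F^{(n)},
\]
where $F^{(n)}$ is known from the lower orders. The real-linear operator $\mathcal L$ does not depend on $\tau$. It is the sum of the operators $-i(\mathcal Q_j-\omega_j')$ and an operator with range in the complex span of the $G_j$ and $ZG_j$.

So this is a linear ODE with constant coefficients in a finite dimensional space of polynomials times Gaussians. Its right side is a finite sum of terms $\tau^ke^{-\sigma\tau}$, $\sigma\ge0$, times constant vectors. It therefore has a solution of the same form. Then \eqref{Beq} gives $B^{(n)}$, and the induction continues.

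Since $\Phi_j$ and $\omega_j$ are real,
\[
0=2\Imag\big(\la U_j,R_1\ra+\la Y_j,R_2\ra\big)=\ve^2\partial_\tau\int\varrho_j .
\]
The series $\int\varrho_j$ has leading term $n_j$, and each later term decays as $\tau\to\infty$. Hence $\int\varrho_j=n_j$, and the modification in Step 1 changes nothing.

\emph{Step 4: Summation.} By Borel's lemma there are real functions $\omega_j$ and Schwartz-valued functions $A_j,B_j,Y_j$ having these expansions as $\tau\to\infty$, with termwise differentiation and with the same symmetries.

Fix a small $\epsilon>0$. Outside the set $|X|+|Z|\le d^{-\epsilon}$ each packet is $O(d^\infty)$ in every $H^k$. By \eqref{scales} these three sets are disjoint. Both cutoffs in \eqref{W} equal one on differences of points from the sets of two partners. On these sets the true potential therefore has the expansion \eqref{field}. Elsewhere each of its derivatives is bounded by a power of $d$. So \eqref{conj} gives $(i\partial_t-H)\psi_j=O(d^\infty)$. Finally, we multiply by $\chi(|x|)$, which changes the packets by $O(d^\infty)$.
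\end{proof}

\subsection{Estimates for the linearized equation}
Let $\Phi'[w]$ be the derivative of $\Phi$ at $\Psi$ in the direction $w$. It is a pair of real potentials. A crude estimate of the term $\Phi'[w]\Psi$ would allow growth like $\exp(d^{-c})$. We show that the growth is only polynomial.

\begin{pro}\label{pro:lin}
There are $C_0$ and $t_*<0$ with the following property. Let $N\ge C_0$ and $t_*\le t_0<t_1<0$. Let $w$ be a symmetric solution of
\[
i\partial_tw=Hw+\Phi'[w]\Psi+F,\qquad w(t_1)=0,
\]
on $[t_0,t_1]$, with $\|w\|\le1$ and $\|F\|\ls d^N$. Then $\|w\|\ls d^{N-C_0}$, uniformly in $t_0$ and $t_1$.
\end{pro}
\begin{proof}
In this proof the constants $C$ do not depend on $N$. Error terms which are functions are measured in $L^2$.

\emph{Step 1: Charges and phases.} Put
\[
\lambda_j=\frac{\la\psi_j,w\ra}{\kappa n_j},\qquad w^\perp=w-\sum_j\lambda_j\psi_j,\qquad \varsigma_j=\frac{\la\psi_j,\Phi'[w]\psi_j\ra}{\kappa n_j}\in\R .
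\]
Pointwise products of distinct packets are $O(d^\infty)$. Hence $\la\psi_j,w^\perp\ra=O(d^\infty)$ and
\begin{equation}\label{perp}
i\partial_t\lambda_j=\varsigma_j+O(d^N),\qquad i\partial_tw^\perp=Hw^\perp+\mathcal G+O(d^N),\qquad\mathcal G=\sum_j(\Phi'[w]-\varsigma_j)\psi_j .
\end{equation}
As $\varsigma_j$ is real, $\Real\lambda_j=O(d^N)$. As $\Phi'[i\psi_j]=O(d^\infty)$, the imaginary parts do not affect the potential. So \eqref{hardy} gives $\|\Phi'[w]-\Phi'[w^\perp]\|_{L^\infty}\ls d^{N-C}$.

\emph{Step 2: Two test functions.} Suppose $\alpha_3U=U$, and that $U$ and $\partial_\tau U$ are bounded in the Schwartz class. Choose $n$ with $\ve^n\ls\delta\ve$, and put
\[
\mathcal P_j[U]=\mathcal P_j\Big(U,\ \frac1{2p_j}\sum_{k<n}\Big(-\frac{\ve D_Z}{p_j}\Big)^k\mathcal BU\Big).
\]
In \eqref{conj} we then have $R_1=-L_jU+O(\ve)$ and $R_2=O(\ve^n+\delta^2)=O(\delta\ve)$. Define $\xi_j=\mathcal P_j[Zg_jA_j]$ and $\chi_j=\mathcal P_j[g_j^*A_j]$. It follows that
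\begin{equation}\label{test}
\begin{aligned}
\xi_j&=Z\psi_j+O(\ve),&(i\partial_t-H)\xi_j&=O(\Omega\ve),\\
\chi_j&=(|X|^2-v_j)\psi_j+O(\ve),\qquad&(i\partial_t-H)\chi_j&=-2e_j\Omega\chi_j+O(\Omega\ve).
\end{aligned}
\end{equation}
Let $\mathfrak z_j=\la\xi_j,w^\perp\ra$ and $\mathfrak a_j=\la\chi_j,w^\perp\ra$. They measure the displacement of packet $j$ and its transverse breathing.

\emph{Step 3: The interaction.} The potential $\Phi'[w^\perp]$ acting on packet $j$ is generated by the densities $2\Real\la\psi_l,w^\perp\ra_{\C^4}$ of its partners. By the localization in Step 4 of the previous proof, up to an error $O(d^\infty)$ we may use the kernel
\[
\kappa^{-1}\Omega\big(c_{jl}|X-X'|^2|y_{jl}|^{-r}+b_{jl}|y_{jl}|^{-\nu}\big).
\]
Expand it in $\ve$. The densities are radial in $X'$, so all terms containing $X\cdot X'$ drop out. Their integrals are $O(d^\infty)$, so terms depending only on $(X,Z)$ are negligible. Terms depending only on $(X',Z')$ give a constant potential, which is removed by $\varsigma_j$. What is left is a constant multiple of
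\[
\Omega\ve\big[Z(|X'|^2-v_l)-Z'(|X|^2-v_j)\big],
\]
and a remainder bounded by $\Omega\ve^2$ times a polynomial weight. The packets absorb this weight. Using \eqref{test}, we get real constants $\mathsf c_{jl}$ and scalars $\varsigma_j'=O(\Omega\ve\|w^\perp\|)$ such that
\begin{equation}\label{G}
\mathcal G=\Omega\ve\sum_{j,l}\mathsf c_{jl}\big[(\Real\mathfrak a_l)\xi_j-(\Real\mathfrak z_l)\chi_j\big]+\sum_j\varsigma_j'\psi_j+O(\Omega\ve^2\|w^\perp\|+d^{N-C}).
\end{equation}

\emph{Step 4: A modified norm.} From \eqref{perp}, \eqref{test} and \eqref{G} we obtain
\begin{gather*}
\partial_t\|w^\perp\|^2=\Omega\ve\,\mathfrak b(\mathfrak a,\mathfrak z)+O(\Omega\ve^2\|w^\perp\|^2+d^{N-C}\|w^\perp\|),\\
|\partial_t\mathfrak z_j|+|\partial_t\mathfrak a_j+2ie_j\Omega\mathfrak a_j|\ls\Omega\ve\|w^\perp\|+d^{N-C},
\end{gather*}
where $\mathfrak b$ is a fixed real bilinear form on $\C^3\times\C^3$. Since $\mathfrak a$ oscillates and $\mathfrak z$ does not, the term with $\mathfrak b$ can be removed. Put $\tilde{\mathfrak a}_j=i\mathfrak a_j/(2e_j)$ and
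\[
\mathcal E=\|w^\perp\|^2-\ve\,\mathfrak b(\tilde{\mathfrak a},\mathfrak z).
\]
If $t_*$ is close to $0$, then $\mathcal E\sim\|w^\perp\|^2$. As $\partial_t\tau=\Omega\ve^2\gtrsim1$, the bounds above give
\[
|\partial_\tau\mathcal E|\le C\mathcal E+O(d^{N-C}\mathcal E^{1/2}).
\]
Recall that $d=e^{-\tau}$. For large $N$, Gronwall's inequality backward from $t_1$ yields $\|w^\perp\|\ls d^{N-C}$. Then $|\varsigma_j|\ls d^{N-C}$ with a larger $C$, and \eqref{perp} gives the same bound for $\lambda_j$.
\end{proof}

\subsection{The exact solution}
\begin{pro}\label{pro:exact}
There are $t_0\in(-1,0)$ and a smooth symmetric solution $\psi$ of \eqref{sys} on $[t_0,0)$, supported in $|x|\le2$, with $\|\psi-\Psi\|_{H^k}=O(d^\infty)$ for all $k$.
\end{pro}
\begin{proof}
Let $t_n\uparrow0$. Solve \eqref{sys} backward in time with $\psi(t_n)=\Psi(t_n)$, and put $w=\psi-\Psi$. As long as $\|w\|_{H^1}\le1$, the function $w$ solves the equation of Proposition \ref{pro:lin}, and by \eqref{hardy}
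\[
\|F\|\ls d^{-C}\|w\|_{H^1}^2+O(d^\infty).
\]
To estimate derivatives, write the equation as
\[
i\partial_tw=(H_0+\Phi[\psi])w+(\Phi[\psi]-\Phi[\Psi])\Psi+O(d^\infty).
\]
Apply $\nabla^k$, $k\ge1$. The term $\Phi[\psi]\nabla^kw$ does not change $\|\nabla^kw\|$. For the others we use \eqref{hardy}, the fact that convolution with $W$ gains two derivatives in every $L^p$, and the bound $\|\nabla W*f\|\ls\|f\|_{L^{6/5}}$. This gives
\begin{equation}\label{Hk}
\big|\partial_t\|\nabla^kw\|\big|\ls d^{-C_k}\big(1+\|w\|_{H^{\max(1,k-1)}}\big)^2\|w\|_{H^{k-1}}+O(d^\infty).
\end{equation}

Suppose that $\|w\|_{H^1}\le d^N$ on $[t,t_n]$, with $N$ large. Proposition \ref{pro:lin} and \eqref{Hk} with $k=1$ improve this to $\|w\|_{H^1}\ls d^{2N-C}$, where $C$ does not depend on $N$. Fix a large $N>C$, and then $t_0$ close to $0$. By continuity, the solution exists on $[t_0,t_n]$ and satisfies $\|w\|_{H^1}\le d^N$ there.

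Repeating the improvement gives $\|w\|_{H^1}=O(d^\infty)$. Induction with \eqref{Hk} gives the same in every $H^k$. All these bounds are uniform in $n$, and the solutions are supported in $|x|\le2$. By the Arzel\`a--Ascoli theorem a subsequence converges in every $H^k$, locally uniformly on $[t_0,0)$. Its limit is the required solution.
\end{proof}

Packet $j$ is concentrated near the frequency $(0,0,\mu p_j)$, with spread $a^{-1}+(\ve d)^{-1}\ll\mu$. In space it concentrates at the origin. Hence, as $t\uparrow0$,
\begin{equation}\label{rate}
\|\psi(t)\|_{H^s}\sim\mu^s\sim|t|^{-sq/\theta},\qquad|\psi^1|^2\rightharpoonup\kappa(n_1+n_3)\delta_{x=0},\qquad|\psi^2|^2\rightharpoonup\kappa n_2\delta_{x=0}.
\end{equation}

\subsection{Proof of Theorems \ref{thm:blow} and \ref{thm:chiral}}
Choose $\kappa$ so that $\kappa\sum_jn_j=Q^2$, and let $(\psi^1,\psi^2)$ be given by Proposition \ref{pro:exact}. Fix $x_0$ with $|x_0|=10$ and set
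\[
V(x)=-W(x-x_0)-W(-x-x_0),\qquad\psi(t,x)=\psi^1(t,x-x_0)+\psi^2(t,x).
\]
The potential $V$ is even, belongs to $\mathcal V_\gamma$, is smooth away from $\pm x_0$, and does not depend on $m$ or $Q$. The two parts of $\psi$ have disjoint supports, and neither acts on itself since $V=0$ on $|x|\le9$. On the support of the first part, $-V*|\psi|^2$ equals $(W*|\psi^2|^2)(x-x_0)$. On the support of the second, it equals $\check W*|\psi^1|^2$. So $\psi$ solves \eqref{main} with $\Gamma=I$. After a translation in time, \eqref{rate} gives Theorem \ref{thm:blow}.

Now let $m=0$. Then $\gamma^5$ commutes with all operators in the construction, and $\gamma^5\mathbf e=\mathbf e$. We may therefore carry it out in the range of $\Gamma_+$. The matrix $\beta\Sigma_1$ is unitary, commutes with $\alpha_2$ and $\alpha_3$, and anticommutes with $\alpha_1$ and $\gamma^5$. The densities and $W$ are even in $x_1$. It follows that
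\[
\psi(t,x)=\psi^1(t,x)+\beta\Sigma_1\psi^2(t,-x_1,x_2,x_3)
\]
solves \eqref{chiral}. Theorem \ref{thm:chiral} now follows from \eqref{rate}.\qed

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:par}]
Let $0<\epsilon\ll1$, $y_+=\epsilon^2$ and $y_-=\epsilon$. Put
\[
(\zeta_j)=(1+y_+,\,1,\,1-y_-),\qquad(e_j)=\big(\sqrt{3/2},\,1,\,-\tfrac12\big),\qquad p_j=\frac{e_j}{2\zeta_j}.
\]
Define $n_j>0$ and $c_\pm$ by
\[
(n_jp_j)=(1,1,-2),\qquad n_1n_2c_+y_+^{-r}=\tfrac34,\qquad n_2n_3c_-y_-^{-r}=-\tfrac14 .
\]
Below, $k_j,f_j,E_j$ and their derivatives are evaluated at $(\zeta_j,p_j)$. We have $(n_jk_j)=(\frac34,\frac12,-\frac14)$, that is, $k_j=\frac12p_je_j^2$. Hence $p_jk_j>0$ and $v_j=(p_je_j)^{-1}$, in agreement with the earlier definition of $e_j$. Also $\partial_pE_j=-e_j/(2p_j)=-\zeta_j$.

Introduce the pair energies
\begin{align*}
\mathcal W_+(y)&=n_1n_2\big(c_+(v_1+v_2)y^{-r}+b_+y^{-\nu}\big),\\
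\mathcal W_-(y)&=n_2n_3\big(c_-(v_2+v_3)y^{-r}+b_-y^{-\nu}\big).
\end{align*}
Their derivatives are evaluated at $y_\pm$. Choose $b_\pm$ so that $\mathcal W_+'=-q$ and $\mathcal W_-'=-2q$. Since $\partial_\zeta E_j=v_jk_j'+f_j'$, we get
\[
(n_j\partial_\zeta E_j)=(\mathcal W_+',\ \mathcal W_-'-\mathcal W_+',\ -\mathcal W_-')=-q\,(n_jp_j).
\]
This proves \eqref{equil}.

Put $(\mathcal W_j'')=(\mathcal W_+'',\ \mathcal W_+''+\mathcal W_-'',\ \mathcal W_-'')$. Differentiating once more gives
\[
\partial_\zeta^2E_j=\frac{\mathcal W_j''}{n_j}-\frac{e_j}4\Big(\frac{k_j'}{k_j}\Big)^2,\qquad\partial_p^2E_j=\frac{3e_j}{4p_j^2},\qquad\partial_\zeta\partial_pE_j=-\frac{\zeta_j}2\,\frac{k_j'}{k_j},
\]
and therefore
\begin{equation}\label{det}
\partial_\zeta^2E_j\,\partial_p^2E_j-(\partial_\zeta\partial_pE_j)^2=\zeta_j^2\Big[\frac{3\mathcal W_j''}{n_je_j}-\Big(\frac{k_j'}{k_j}\Big)^2\Big].
\end{equation}

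Let $\epsilon\to0$. Then $(v_j)\to(\frac43,2,8)$ and $(n_je_j)\to(2,2,-4)$. The first term of $\mathcal W_\pm(y_\pm)$, call it $S_\pm$, tends to $\pm\frac52$. Eliminating $b_\pm$, we find
\[
\mathcal W_\pm''=\frac{r(r-\nu)S_\pm}{y_\pm^2}-\frac{(\nu+1)\mathcal W_\pm'}{y_\pm}=\pm\frac{\frac52r(r-\nu)+o(1)}{y_\pm^2}.
\]
The ratios $|k_j'/k_j|$ are asymptotic to $r/y_+$, $3r/(2y_+)$ and $r/y_-$. So for $j=1,2,3$ the leading terms of \eqref{det} are
\[
\frac r{y_+^2}\Big[\frac{15}4(r-\nu)-r\Big],\qquad\frac r{y_+^2}\Big[\frac{15}4(r-\nu)-\frac94r\Big],\qquad\frac r{y_-^2}\Big[\frac{15}8(r-\nu)-r\Big].
\]
Since $3\nu<2+\gamma$, we have $r-\nu>\frac23r$, and all three are positive. The shift $\frac{1+q}2$ in \eqref{ell} contributes only $O(y_+^{-1})$ for $j=1,2$ and $O(y_-^{-1})$ for $j=3$. Hence \eqref{ell} holds for small $\epsilon$.
\end{proof}

\end{document}
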